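\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{A short proof of the one-circle theorem\\ for supermedian functions on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansen and Nikolov showed that Liouville's theorem for superharmonic
functions on the plane needs the mean value inequality on only one circle
about each point $x$, provided that the radius $r(x)$ is continuous and
$r(x)-|x|$ is bounded above but not below. We give a short, self-contained
proof of their theorem, with its full logarithmic growth condition. The
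main point is that the boundary of a component of the minimum set lies in
every disk $B(x,r(x))$ centered in that component. For a suitable
component, two of these disks are disjoint.
\end{abstract}

\section{Introduction and results}

In the plane, a superharmonic function cannot be bounded below unless it
is constant. W.~Hansen and N.~Nikolov \cite[Theorem 1.1]{HNi} found that
one circle about each point suffices for this conclusion. The purpose of
this note is to give a simpler proof of their result.

We identify $\R^2$ with $\mathbb C$. Let $B(x,\rho)$ be the closed disk
with center $x$ and radius $\rho>0$, let $S(x,\rho)$ be its boundary, and put
\[
 \sigma_{x,\rho}(f):=\frac1{2\pi}\int_0^{2\pi}f(x+\rho e^{it})\,dt .
\]

\begin{theorem}[Hansen--Nikolov]\label{main}
Suppose that $r\colon\R^2\to(0,\infty)$ has the following properties:
\begin{itemize}
\item[\rm(i)] $r$ is continuous,
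\item[\rm(ii)] $\limsup_{|x|\to\infty}(r(x)-|x|)<\infty$,
\item[\rm(iii)] $\liminf_{|x|\to\infty}(r(x)-|x|)=-\infty$.
\end{itemize}
Then the constants are the only lower semicontinuous functions
$f\colon\R^2\to(-\infty,\infty]$ which satisfy
\begin{equation}\label{growth}
 \liminf_{|x|\to\infty}f(x)/\ln|x|\ge0
\end{equation}
and are \emph{$(\sigma,r)$-supermedian}, in the sense that
$\sigma_{x,r(x)}(f)\le f(x)$ for all $x\in\R^2$.
\end{theorem}

\begin{remarks}\label{first}
1. By (i) and (ii), there is $M>0$ with $r\le|\cdot|+M$ on $\R^2$. Passing
to $x\mapsto f(Mx)$ and $x\mapsto r(Mx)/M$ preserves all hypotheses, so we
may assume that
\begin{equation}\label{one}
 r(x)\le|x|+1\qquad(x\in\R^2).
\end{equation}
We shall use the abbreviations
\[
 D:=B(0,2),\qquad B_x:=B(x,r(x)),\qquad S_x:=S(x,r(x)).
\]

2. If a lower semicontinuous function $g$ on $\R^2$ attains a finite
global minimum at $x$, then
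\begin{equation}\label{spread}
 \sigma_{x,r(x)}(g)\le g(x)\quad\Longrightarrow\quad g=g(x)\ \text{ on }S_x .
\end{equation}
Indeed, the inequality forces the relatively open subset
$S_x\cap\{g>g(x)\}$ of $S_x$ to have length zero, and hence to be empty.
\end{remarks}

Examples in \cite[Section 3]{HNi} show that each of (i), (ii), (iii) is
needed. The theorem has two predecessors, which we quote from the account
in \cite{HNi}. Both concern continuous functions satisfying the equality
$\sigma_{x,r(x)}(f)=f(x)$ everywhere. P.\,C.~Fenton \cite{F} proved that
such a function is constant if it is bounded below, $r$ is continuous, and
$r(x)\le|x-x_0|$ for some $x_0$ and all large $|x|$. Hansen \cite{H1,H2}
treated bounded functions, assuming (ii) but no continuity of $r$. Related
results are surveyed in \cite{K}.

As in \cite{HNi}, there are two things to prove: $f$ attains a minimum, and
the set where it does so is the whole plane.

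\begin{proposition}\label{minimum}
Let $r\colon\R^2\to(0,\infty)$ satisfy \eqref{one}. Every lower
semicontinuous $(\sigma,r)$-supermedian function
$f\colon\R^2\to(-\infty,\infty]$ satisfying \eqref{growth} attains a global
minimum at a point of $D$.
\end{proposition}

For functions bounded below, this minimum principle is due to Hansen
\cite[Proposition 2.1]{H1}; see also \cite{H2}. It is not proved in
\cite{HNi}, where the reader is referred to Hansen's argument for its
validity under \eqref{growth}. We prove it in full, claiming no novelty
for the method. Adding a small multiple of a logarithmic function and
looking at an extremal minimum point is the procedure used on the line in
\cite[Section 5]{HNi}, and credited there to \cite{HNa,H2}. The estimate
it requires takes only a few lines if one moves the pole of the logarithm.

\begin{proposition}\label{fill}
Let $r\colon\R^2\to(0,\infty)$ satisfy {\rm(i)}, {\rm(iii)} and
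\eqref{one}. If a closed set $A\subset\R^2$ meets $D$ and contains $S_x$
for every $x\in A$, then $A=\R^2$.
\end{proposition}

The main simplification lies here. The argument in \cite[Section 2]{HNi},
based on Fenton's technique, has three stages. It constructs recursively a
sequence of closed curves in $A$ which tend to infinity. It then fills the
exterior of one of them by continuation along rays. Finally, it fills the
remaining bounded region by a second continuation, along a segment. We
keep one idea from that argument, namely to apply the intermediate value
theorem to $v\mapsto|y-v|-r(v)$. Used once, on a connected component $C$
of $A$, it gives $\partial C\subset B_x$ for all $x\in C$. This inclusion,
together with the choice of a largest circle centered in $A\cap D$,
replaces all three stages.

Apart from elementary facts on compactness and connectedness, the proofs
use only the mean value property of the harmonic function $\ln|\cdot-p|$
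on closed disks not containing $p$.

\section{Proof of Theorem \ref{main}}

We may assume that \eqref{one} holds and that $f\not\equiv\infty$. By
Proposition~\ref{minimum}, $f$ has a finite minimum $m$, and the closed set
$A:=\{f\le m\}$ meets $D$. By \eqref{spread}, $S_x\subset A$ for every
$x\in A$. Proposition~\ref{fill} gives $A=\R^2$, that is, $f\equiv m$.
\qed

\section{Proof of Proposition \ref{minimum}}

Let $1_D$ be the indicator function of $D$, and put
\[
 \vp(y):=\ln\max\{1,|y|\}-10\cdot1_D(y)\qquad(y\in\R^2).
\]
Since $D$ is closed, $\vp$ is lower semicontinuous. We first show that
\begin{equation}\label{barrier}
 \sigma_{x,r(x)}(\vp)\le\ln|x|=\vp(x)\qquad(x\notin D).
\end{equation}
Write $\rho:=r(x)$. As $\vp$ is radial, we may take $x$ real, with $x>2$ and
$0<\rho\le x+1$. If $x-\rho>1$, then $\ln|\cdot|$ is a harmonic majorant of
$\vp$ on $B(x,\rho)$, and \eqref{barrier} follows.

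Otherwise the leftmost point $x-\rho$ of $S(x,\rho)$ lies in $[-1,1]$, and
$1<\rho<3x/2$. So the arc of length $2$ with midpoint $x-\rho$ lies in $D$,
whence
\[
 \sigma_{x,\rho}(1_D)\ge\frac1{\pi\rho}\ge\frac1{5x}.
\]
Moreover, $B(x,\rho)$ lies in the half-plane $\operatorname{Re}y\ge-1$,
where $\max\{1,|y|\}\le|y+2|$ and $\ln|y+2|$ is harmonic. Therefore
\[
 \sigma_{x,\rho}(\vp)\le\ln(x+2)-\frac2x\le\ln x ,
\]
which proves \eqref{barrier}.

Now assume, as we may, that $f\not\equiv\infty$, and let $\ve>0$. The
function $g:=f+\ve\vp$ is lower semicontinuous and, by \eqref{growth},
tends to $\infty$ at infinity. Hence it has a finite minimum, attained on
a compact set. Let $x$ be a point of this set with largest modulus. If
$x\notin D$, then $\sigma_{x,r(x)}(g)\le g(x)$ by \eqref{barrier}, so all
points of $S_x$ are minimum points by \eqref{spread}. This is impossible,
since one of them has modulus $|x|+r(x)$. Thus $x\in D$, and
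\[
 f+\ve\vp\ge g(x)\ge\min_D f-10\ve\qquad\text{on }\R^2 .
\]
Letting $\ve\to0$, we obtain $f\ge\min_Df$ on $\R^2$.
\qed

\section{Proof of Proposition \ref{fill}}

Every connected component $C$ of $A$ is closed, and we claim that
\begin{equation}\label{boundary}
 \partial C\subset B_x\qquad\text{for every }x\in C .
\end{equation}
To see this, let $z\in C\setminus B_x$, and take an open disk
$V\subset B_z\setminus B_x$ centered at $z$. For each $y\in V$, the
continuous function $v\mapsto|y-v|-r(v)$ is negative at $z$ and positive
at $x$. So it vanishes at some $v\in C$, which means that
$y\in S_v\subset A$. Thus $V\subset A$, hence $V\subset C$, and
$z\notin\partial C$.

Now let $a$ maximize $r$ on the compact set $A\cap D$, and let $C$ be the
component of $A$ containing the circle $S_a$. Let $b$ be a point of $S_a$
nearest to the origin. Since $-2\le r(a)-|a|\le1$, we have
$|b|=\bigl|r(a)-|a|\bigr|\le2$. So $b\in A\cap D$, and $r(b)\le r(a)$.
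Consequently, the point of $S_a$ opposite to $b$, whose distance from $b$
is $2r(a)$, lies outside $B_b$.

The connected set $\R^2\setminus B_b$ therefore meets $C$. By
\eqref{boundary}, it does not meet $\partial C$. Hence
\begin{equation}\label{exterior}
 \R^2\setminus B_b\subset C .
\end{equation}
By (iii), there is a point $x$ with $|x|-r(x)>|b|+r(b)$, so that $B_x$ and
$B_b$ are disjoint. Then $x\in C$ by \eqref{exterior}, and
\eqref{boundary} yields $\partial C\subset B_x\cap B_b=\emptyset$. Thus
$C=\R^2$.
\qed

\begin{remark}
The proof shows that, in Theorem~\ref{main}, property (iii) can be weakened to
\begin{itemize}
\item[(iii$'$)] no disk of positive radius lies in $B_x$ for all
sufficiently large $|x|$.
\end{itemize}
Indeed, \eqref{boundary} and \eqref{exterior} were obtained without (iii).
They show that $\partial C$ lies in the compact convex set
$K:=\bigcap_{x\notin B_b}B_x$. The complement of $K$ is connected and
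meets $C$, so it is contained in $C$. Hence the open set $\R^2\setminus C$
lies in $K$, which by (iii$'$) has no interior points.

Unlike (iii), property (iii$'$) follows from Fenton's condition that
$r(x)\le|x-x_0|$ for large $|x|$: if $y\ne x_0$, then $y\notin B_x$ for
$x=x_0+t(x_0-y)$ and large $t$. In the presence of (i) and (ii), it is also
the weakest sufficient condition that depends only on the values of $r$
near infinity. For if $B(p,\delta)\subset B_x$ for all large $|x|$, then
$\tilde r:=\max\{r,|\cdot-p|+\delta\}$ agrees with $r$ outside a compact
set, and the non-constant function $(\delta-|\cdot-p|)^+$ is
$(\sigma,\tilde r)$-supermedian, since it vanishes on every circle
$S(x,\tilde r(x))$.
\end{remark}

\end{document}
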